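\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\mathbf{\Omega}}
\newcommand{\td}{\tilde d}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rank}}

\newtheorem*{thm*}{Theorem \thesubsection}
\newtheorem*{lemma*}{Lemma \thesubsection}
\newtheorem*{prop*}{Proposition \thesubsection}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition \thesubsection}
\newtheorem*{example*}{Example \thesubsection}
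\theoremstyle{remark}
\newtheorem*{remark*}{Remark \thesubsection}

\begin{document}

\title{Pushing down the Rumin complex\\ in arbitrary corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a rank $r$ bundle of two--forms on a manifold $M$ which
generates a differential ideal. We prove that if the non--zero
elements of $E$ have rank at least $3r+3$, then $E$ is locally the
quotient of an essentially unique distribution of corank $r$ by a
transversal Lie algebra $\g$ of symmetries. For non--degenerate forms,
this covers every $r$ in all dimensions other than $2$, $4$, $8$ and
$16$. Under the usual constant rank assumption, the Rumin complexes of
these distributions descend to an elliptic complex intrinsic to
$E$. Its cohomology is the limit of a spectral sequence built from the
cohomologies of $M$ and $\g$. The case $r=1$ contains the theorem of
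\v Cap and Sala\v c on conformally symplectic manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

The starting point of this article is the work \cite{CS} of A.~\v Cap
and T.~Sala\v c. They describe a conformally symplectic (cs--)
structure as a line bundle of non--degenerate two--forms which is
locally spanned by a closed form. They show that such a structure is
locally the quotient of an essentially unique contact manifold by a
transversal symmetry, and that the Rumin complexes of these contact
manifolds descend to an intrinsic complex. The cohomology of this
complex is tied to de--Rham cohomology by a long exact sequence. The
complex is elliptic, and it also admits direct constructions, see
\cite{TY} and \cite{Eastwood}.

The theory has since been extended to BGG sequences of parabolic
contact structures in \cite{PCS3}, and to symplectically flat
coefficients in \cite{ES} and \cite{TZ}. All these results concern a
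single line of two--forms. The Rumin complex, however, is available
for distributions of any corank, see \cite{Ru} and \cite{DH}. A descent
in higher corank has been carried out in \cite{Salac} for the
$k$--Dirac complex on a homogeneous model. We do not know of an
intrinsic theory in higher corank, and the aim of this article is to
provide one.

We first study quotients of a distribution of corank $r$ by a
transversal Lie algebra $\g$ of symmetries, which need not be
abelian. The quotient $M$ inherits a subbundle $E\subset\La^2T^*M$ of
rank $r$, together with a connection and a Lie bracket on $E^*$. The
Rumin complex descends to an elliptic complex with local cohomology
$H^*(\g)$, and the long exact sequence becomes a spectral sequence.

The main result, Theorem \ref{3.3}, goes in the opposite direction. It
starts from a subbundle $E$ which generates a differential ideal, with
no connection, Lie algebra or closed sections given. If all non--zero
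elements of $E$ have rank at least $3r+3$, then $E$ determines the Lie
algebra $\g$, the distributions upstairs, and the descended complex. If
they are all non--degenerate, this holds for every $r$ as soon as
$\dim(M)\neq 2,4,8,16$, and for $r\leq 5$ in dimension $16$. It fails
in dimensions $2$, $4$ and $8$. If, as in \cite{CS}, one assumes that
$E$ is locally a quotient, then rank greater than $2r$ suffices, and
this bound is optimal for every $r$. Under that assumption all
non--degenerate $E$ in dimensions greater than $8$ are covered.

For $r=1$, the existence statement is the classical fact that the Lee
form is closed in dimensions at least six, see \cite{Lib} and Section
2 of \cite{Eastwood}. The new ingredient for general $r$ is Theorem
\ref{3.2}, which describes the relations among two--forms of large
rank. The remaining tools are known. The contraction of the de--Rham
complex is due to Rumin \cite{Ru}. The data induced on a quotient
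amount to a split transitive Lie algebroid, and the spectral sequence
and the local normal form we use belong to the theory of these, see
\cite{Mac}. We include short proofs. For a prescribed Lie algebra, the
use of the Bianchi identity to recover a connection from its curvature
is also well known, see \cite{DGT}.

Two questions remain open. The bound $3r+3$ is optimal for $r\leq 2$,
but for $r\geq 3$ our counterexamples only reach rank $2r+2$ or
$2r+4$. In dimension $16$, we cannot decide whether a non--degenerate
differential ideal with $r=6,7,8$ is always locally a quotient.

\section{Quotients in higher corank}\label{2}

All manifolds are smooth, and $M$ is connected.

\subsection{Systems of two--forms}\label{2.1}
By a \textit{system of rank $r$} on $M$ we mean a subbundle
$E\subset\La^2T^*M$ of rank $r\geq 1$. We write $\rho(E)$ for the
smallest rank, as a bilinear form, of a non--zero element of $E$. We
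call $E$ \textit{non--degenerate} if $\rho(E)=\dim(M)$. We call it
\textit{differentially closed} if $d\si$ has values in $T^*M\wedge E$
for each $\si\in\Ga(E)$.

The inclusion of $E$ defines a form $\bOm\in\Om^2(M,E^*)$, whose values
span each fiber of $E^*$. Given a local frame $\om^1,\dots,\om^r$ of
$E$, it is represented in the dual frame by the column $\om=(\om^a)$.

\begin{definition*}
A \textit{Lie structure} for $E$ consists of a linear connection
$\nabla$ on $E^*$ and a parallel Lie bracket on the fibers of $E^*$,
such that
$$
d^\nabla\bOm=0\qquad\text{and}\qquad R^\nabla=[\bOm,\,\cdot\,].
$$
Here $R^\nabla$ is the curvature of $\nabla$. The fibers of $E^*$ are
then all isomorphic to one Lie algebra $\g$, the \textit{structure
algebra}.
\end{definition*}

For $r=1$ the bracket vanishes, and a Lie structure is a flat
connection on $E$ whose parallel sections are closed two--forms. So the
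cs--structures of \cite{CS} are the non--degenerate systems of rank
one, in dimension at least four, which admit a Lie structure.

Let $\cA$ be the algebra of sections of $\La^*(T^*M\oplus E)$. We give
the summand $\La^{p,j}:=\La^pT^*M\otimes\La^jE$ the \textit{degree}
$p+j$ and the \textit{weight} $p+2j$. To distinguish the two roles of
$E$, we write $e^a$ for $\om^a$ viewed as a section of $\La^{0,1}$, and
put $e=(e^a)$. Take any connection $\nabla$ on $E^*$, with local matrix
$\Ga$, and any skew symmetric bracket $c=[\ ,\ ]$ on $E^*$. We extend
$d$ to a derivation $\td$ of degree one of $\cA$ by the frame
independent formula
\begin{equation}\label{str}
\td e=\om-\Ga\wedge e+\tfrac12[e,e].
\end{equation}
Accordingly $\td=\partial+d^\nabla+\delta$, with summands of bidegrees
$(2,-1)$, $(1,0)$ and $(0,1)$. They raise the weight by $0$, $1$ and
$2$. Both $\partial$ and $\delta$ are tensorial, and $\partial$, given
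by $\partial e^a=\om^a$, depends only on $E$.

\begin{lemma*}
The pair $(\nabla,c)$ is a Lie structure if and only if $\td^2=0$.
\end{lemma*}
\begin{proof}
The derivation $\td^2$ vanishes on $\Om^*(M)$. Write \eqref{str} as
$(\td+\Ga)e=\om+\frac12[e,e]$ and apply $\td+\Ga$ once more. This gives
$$
\td^2e=d^\nabla\om+\big([\om,e]-R^\nabla\wedge e\big)
+\tfrac12(\nabla c)(e,e)+\tfrac12[[e,e],e].
$$
The four terms have different bidegrees. Their vanishing expresses the
two equations in the definition, $\nabla c=0$, and the Jacobi identity.
\end{proof}

\subsection{Transversal symmetry algebras}\label{2.2}
Let $H\subset TM_\#$ be a distribution of corank $r$ and put
$Q:=TM_\#/H$. We always assume that the Levi bracket $\La^2H\to Q$ is
onto. Equivalently, $\al\mapsto d\al|_{\La^2H}$ defines an injective
bundle map from the annihilator $Q^*$ of $H$ to $\La^2H^*$.

\begin{definition*}
A \textit{transversal symmetry algebra} is an $r$--dimensional Lie
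algebra $\g$ of vector fields on $M_\#$ whose local flows preserve $H$
and whose values span a complement to $H$ in each point. A
\textit{quotient} by $\g$ is a surjective submersion $q:M_\#\to M$ with
connected fibers whose vertical bundle is spanned by $\g$.
\end{definition*}

\begin{prop*}
A quotient $q:M_\#\to M$ determines a system $E$ of rank $r$ on $M$ and
a Lie structure for $E$ with structure algebra $\g$. The pullback
extends to an isomorphism $q^*$ from $(\cA,\td)$ onto the complex of
$\g$--invariant forms on $M_\#$, and the forms $\al^a:=q^*e^a$ are a
local frame of $Q^*$.
\end{prop*}
\begin{proof}
For $u\in M_\#$, transport the image of $Q_u^*\to\La^2H_u^*$ along the
isomorphism $T_uq:H_u\to T_{q(u)}M$. Local flows of elements of $\g$
preserve $H$ and $q$, and their compositions act transitively on each
fiber. So the resulting subspace of $\La^2T^*_{q(u)}M$ depends only on
$q(u)$. Local sections of $q$ show that these subspaces form a smooth
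subbundle $E$.

For a local frame $\om^a$ of $E$, there are unique sections $\al^a$ of
$Q^*$ such that $d\al^a$ and $q^*\om^a$ agree on $\La^2H$. By
uniqueness they are $\g$--invariant. Together with the pullback of a
coframe of $M$, they form an invariant coframe. A form is invariant if
and only if its coefficients in this coframe are constant along the
fibers. Hence $e^a\mapsto\al^a$ defines an isomorphism from $\cA$ onto
the algebra of invariant forms, which is independent of the frame.

Since $d$ preserves invariant forms, it corresponds to a derivation
$\td$ of $\cA$ extending the exterior derivative of $M$. The
$(2,0)$--component of $\td e^a$ is $\om^a$, so $\td$ has the form
\eqref{str} for a unique connection and bracket. These are a Lie
structure by Lemma \ref{2.1}. Finally, for $\xi,\eta\in\g$, invariance
of $\al=(\al^a)$ gives $d\al(\xi,\eta)=\al([\xi,\eta])$, while
\eqref{str} gives $d\al(\xi,\eta)=[\al(\xi),\al(\eta)]$. Thus $\al_u$
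is an isomorphism of Lie algebras $\g\to E^*_{q(u)}$.
\end{proof}

\subsection{The descended complex}\label{2.3}
We call a system $E$ \textit{regular} if $\partial$ has constant rank
on each $\La^{p,j}$. This holds near each point of a dense open set. It
holds on all of $M$ if the subspaces $E_x\subset\La^2T_x^*M$ are
linearly equivalent to each other. For regular $E$, the cohomology of
$\partial$ in degree $k$ is a vector bundle $\cH^k$, graded by
weight. Bundle metrics on $TM$ and $E$ give a bigraded orthogonal
decomposition
$$
\La^*(T^*M\oplus E)=\cH\oplus C\oplus\partial C,\qquad
C:=\ker(\partial)^\perp,
$$
in which $\cH$ is identified with
$\ker(\partial)\cap\im(\partial)^\perp$.

Let us recall the Rumin complex from Section 2.2 of \cite{Ru}. A metric
on $M_\#$ splits $T^*M_\#$ as $H^*\oplus Q^*$, with summands of weights
one and two. The weight preserving part $d_0$ of $d$ is tensorial. If
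it has constant rank, one defines $\cH_\#$ and $C_\#$ from $d_0$ as
above. Then $\Om^*(M_\#)$ is the direct sum of $\Ga(\cH_\#)$ and the
subcomplex $\cF_\#:=\Ga(C_\#)+d\Ga(C_\#)$. The Rumin differential
$D_\#\ph$ of $\ph\in\Ga(\cH_\#)$ is the component of $d\ph$ in
$\Ga(\cH_\#)$. In general it depends on the metric, and it has
components of different orders.

To handle these orders, call an operator \textit{admissible} if it is a
sum $S=\sum_{s\geq 0}S_s$, where $S_s$ raises the weight by $s$ and is
a differential operator of order at most $s$. For $\xi\in T^*M$, let
$\si_\xi(S)$ be the sum of the order $s$ symbols of the $S_s$. This
symbol is compatible with composition. A complex of admissible
operators is \textit{elliptic}, in the sense of Douglis and Nirenberg,
if its symbol sequence is exact for each $\xi\neq 0$.

\begin{prop*}
Let $E$ be a system with a Lie structure. Then $(\cA,\td)$ is
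elliptic. If $E$ is regular, each choice of metrics determines
admissible operators $D:\Ga(\cH^k)\to\Ga(\cH^{k+1})$ with the following
properties.

(1) They form an elliptic complex which is homotopy equivalent to
$(\cA,\td)$ via differential operators.

(2) A change of metrics conjugates $D$ by an invertible admissible
operator with weight preserving part $\id$. In particular, if each
$\cH^k$ has only one weight, then $D$ does not depend on the metrics.

(3) If the data come from a quotient $q:M_\#\to M$, then $q^*$
identifies $(\Ga(\cH^*),D)$ with the $\g$--invariant part of the Rumin
complex of $M_\#$ for the pulled back metrics.
\end{prop*}
\begin{proof}
The symbol of $\td$ is $\si=\partial+\xi\wedge$. Choose a tangent
vector $X$ with $\xi(X)=1$ and extend $i_X$ by $i_Xe^a=0$. Then
$$
K:=\si i_X+i_X\si=\id+(\partial i_X+i_X\partial)
$$
commutes with $\si$. It is invertible, since the term in parentheses
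lowers $j$. If $\si\ph=0$, then $\ph=\si i_XK^{-1}\ph$, so $(\cA,\td)$
is elliptic.

(1) Let $\pi$ be the orthogonal projection onto $\cH$. Let $h$ vanish
on $\cH\oplus C$ and invert $\partial:C\to\partial C$. Since
$(\td-\partial)h$ raises the weight, the operator
$\Psi:=\id+(\td-\partial)h$ has an admissible inverse, given by a finite
geometric series. Now $\Psi$ is the identity on $\Ga(\cH\oplus C)$, and
$\Psi\partial\chi=\td\chi$ for $\chi\in\Ga(C)$. Therefore
$$
\cA=\Ga(\cH)\oplus\cF,\qquad \cF:=\Ga(C)\oplus\td\,\Ga(C),
$$
and $\Pi:=\pi\Psi^{-1}$ is the projection along the subcomplex
$\cF$. Put $D:=\Pi\td$ on $\Ga(\cH)$. This is the differential of
$\cA/\cF$, so $D^2=0$ and $\Pi$ is a chain map.

The operator $\tilde h:=h\Psi^{-1}$ vanishes on $\Ga(\cH\oplus C)$ and
sends $\td\chi$ to $\chi$. Hence the chain map
$\td\tilde h+\tilde h\td$ has values in $\cF$ and is the identity on
$\cF$. It follows that
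$$
\id-\td\tilde h-\tilde h\td=\iota\Pi,\qquad \Pi\iota=\id,
$$
where $\iota:=(\id-\tilde h\td)|_{\Ga(\cH)}$ is a chain map. This is the
homotopy equivalence. On symbols, $\iota$ and $\Pi$ exhibit the symbol
sequence of $D$ as a direct summand of that of $\td$, so it is exact.

(2) The weight preserving parts of $\iota$ and $\Pi$ are the inclusion
and $\pi$. If $\Pi'$ belongs to other metrics, the weight preserving
part of the chain map $\Pi'\iota$ is thus the identity of
$\ker(\partial)/\im(\partial)$. It is inverted by a finite geometric
series.

(3) We have $d(fq^*\ph)=df\wedge q^*\ph+fq^*\td\ph$ for functions $f$
on $M_\#$ and $\ph\in\cA$. So $d_0$, $\cH_\#$ and $C_\#$ are the
pullbacks of $\partial$, $\cH$ and $C$. By Proposition \ref{2.2}, $q^*$
maps $\Ga(\cH)$ onto the invariant sections of $\cH_\#$, and it maps
$\cF$ into $\cF_\#$. Hence $D_\#q^*=q^*D$.
\end{proof}

\subsection{A spectral sequence for the cohomology}\label{2.4}
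On $\La^*E_x$, the map $\delta$ is, up to sign, the
Chevalley--Eilenberg differential of the Lie algebra $E_x^*$. It is
parallel, so its cohomology in degree $j$ is a vector bundle
$\mathbf H^j$ with fiber $H^j(\g)$ and with an induced connection. For
$U\subset M$ open, let $H^k_E(U)$ be the cohomology of $(\cA,\td)$ over
$U$. For regular $E$, this is also the cohomology of $(\cH^*,D)$ over
$U$.

\begin{thm*}
Let $E$ be a system with a Lie structure and structure algebra $\g$.

(1) The bundles $\mathbf H^j$ are flat, and there is a spectral sequence
with second page $H^p(U,\mathbf H^j)$ which converges to
$H_E^{p+j}(U)$. In particular, $H^k_E(U)\cong H^k(\g)$ for contractible
$U$.

(2) If $\g$ is abelian, then $\mathbf H^j=\La^jE$, and the differential
on the second page is the contraction with $[\bOm]\in H^2(M,E^*)$. For
$r=1$ this gives a long exact sequence
$$
\dots\to H^k(U)\to H^k_E(U)\to H^{k-1}(U,E)
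\xrightarrow{[\bOm]\wedge}H^{k+1}(U)\to\dots
$$

(3) If $\g$ is simple of dimension three and $\kappa$ is the fiberwise
Killing form, then there is a long exact sequence
$$
\dots\to H^k(U)\to H^k_E(U)\to H^{k-3}(U)
\xrightarrow{[\kappa(\bOm,\bOm)]\wedge}H^{k+1}(U)\to\dots
$$
\end{thm*}
\begin{proof}
(1) Filter $\cA$ by the form degree $p$. This filtration is finite, and
$\delta$, $d^\nabla$ and $\partial$ raise $p$ by $0$, $1$ and
$2$. Since $\delta$ is tensorial of constant rank, the first page is
$\Om^p(U,\mathbf H^j)$, with differential induced by $d^\nabla$. This
differential squares to zero, so $\mathbf H^j$ is flat, and the second
page is as stated.

(2) Here $\delta=0$, and $\td\ph=\partial\ph$ whenever
$d^\nabla\ph=0$. So the second differential is induced by
$\partial$. For $r=1$ there are only two rows.

(3) Put $\tau:=\kappa(\om,e)-\frac16\kappa(e,[e,e])\in\cA$. Since
$\kappa$ is parallel and invariant and $\La^4E=0$, equation \eqref{str}
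gives
$$
\td\kappa(\om,e)=\kappa(\om,\om)+\tfrac12\kappa(\om,[e,e]),\qquad
\td\kappa(e,[e,e])=3\kappa(\om,[e,e]).
$$
Thus $\td\tau=\kappa(\bOm,\bOm)$, which is the Chern--Simons
formula. So $\Om^*(U)\oplus\tau\wedge\Om^*(U)$ is a subcomplex. As
$H^*(\g)$ has the basis $1$, $\kappa(e,[e,e])$, its inclusion induces an
isomorphism of first pages, and hence of cohomologies. The claimed
sequence is the one associated to the inclusion of $\Om^*(U)$ into this
subcomplex.
\end{proof}

\section{The complex associated to a differential ideal}\label{3}

We now show that, for forms of large rank, all the data used in Section
\ref{2} can be recovered from the subbundle $E$.

\subsection{Local realizations as quotients}\label{3.1}
Lie structures are exactly what is needed for the analog of the local
contactifications of \cite{CS}.

\begin{prop*}
(1) Any system with a Lie structure is locally induced by a quotient.

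(2) Let $q:M_\#\to M$ and $q':M'_\#\to M$ be quotients which induce the
same system and the same Lie structure, and let $q(u)=q'(u')$. Then
there is a diffeomorphism over $M$ between neighborhoods of $u$ and $u'$
which maps $H$ to $H'$ and $\g$ to $\g'$.
\end{prop*}
\begin{proof}
(1) Let $U$ be a coordinate ball with Euler vector field $Z$ and
dilations $m_s$. On forms of positive degree, the Lie derivative $L_Z$
is bijective, with inverse $\ph\mapsto\int_0^1s^{-1}m_s^*\ph\,ds$.
Trivialize $E^*$ by radial parallel transport. Then $i_Z\Ga=0$ and the
bracket is constant, so $\om$ is a $\g$--valued form.

Put $A:=L_Z^{-1}i_Z\om\in\Om^1(U,\g)$, so $i_ZA=0$. We have
$$
L_Z\Ga=i_ZR^\nabla=\ad(i_Z\om)=L_Z\ad(A),
$$
whence $\Ga=\ad(A)$. The form $\psi:=dA+\frac12[A,A]-\om$ satisfies
$i_Z\psi=0$. The Bianchi identity for $A$ and $d^\nabla\om=0$ give
$d\psi=-[A,\psi]$. So $L_Z\psi=0$, and thus $\om=dA+\frac12[A,A]$.

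Let $G$ be a connected Lie group with Lie algebra $\g$ and right
invariant Maurer--Cartan form $\mu$, so $d\mu=\frac12[\mu,\mu]$. On
$U\times G$, the form $\al:=A+\mu$ is invariant under right
translations and satisfies
$$
d\al=\om-[A,\al]+\tfrac12[\al,\al].
$$
Hence $H:=\ker(\al)$ has surjective Levi bracket, and $U\times G\to U$
is a quotient by the generators of the right translations. By
\eqref{str} it induces the given data.

(2) Fix a local frame of $E$. On the fiber product
$M_\#\times_MM'_\#$, equation \eqref{str} implies
$$
d(\al-\al')=-\Ga\wedge(\al-\al')+\tfrac12[\al-\al',\al+\al'].
$$
So $\ker(\al-\al')$ is an integrable distribution. It projects
isomorphically to the tangent spaces of both factors. Near $(u,u')$, the
leaf through this point is therefore the graph of a diffeomorphism
$\Phi$ over $M$ with $\Phi^*\al'=\al$. In particular, $\Phi$ maps $H$ to
$H'$. For $\xi\in\g$, the field $\Phi_*\xi$ is vertical and preserves
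the invariant coframe of $M'_\#$. On a connected set, such a field is
determined by its value in one point, so it agrees with an element of
$\g'$.
\end{proof}

\subsection{Relations among two--forms of large rank}\label{3.2}
The existence of Lie structures rests on a result from linear
algebra. Its proof uses vectors of maximal rank, an idea which comes
from Moore's study \cite{Moore} of flat bilinear forms. Besides the
usual first order consequence of maximality, we need a second order
one.

\begin{lemma*}
Let $f,g:V\to W$ be linear maps of finite dimensional real vector
spaces with $\rk(f+sg)\leq\rk(f)$ for all $s\in\R$, and let
$Y\in\ker(f)$. Then $gY\in\im(f)$. Moreover, if $fY'=gY$, then
$gY'\in\im(f)$.
\end{lemma*}
\begin{proof}
The rank of $f+sg$ is constant near $s=0$, so there is a smooth curve
$Y+sY_1+s^2Y_2+O(s^3)$ in $\ker(f+sg)$. Thus $fY_1+gY=0$ and
$fY_2+gY_1=0$. The first equation proves the first claim. If $fY'=gY$,
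then $Y'+Y_1\in\ker(f)$, so $g(Y'+Y_1)\in\im(f)$. The second equation
shows that $gY_1\in\im(f)$ as well.
\end{proof}

We also use two topological results. For $N=2^{4a+b}m$ with $m$ odd and
$0\leq b\leq 3$, put $\nu(N):=8a+2^b$. By \cite{Adams}, the sphere
$S^{N-1}$ carries at most $\nu(N)-1$ pointwise independent vector
fields. By \cite{ALP}, a linear space of real symmetric $8\times 8$
matrices whose non--zero elements are invertible has dimension at most
$\nu(4)+1=5$.

\begin{thm*}
Let $V$ be a real vector space of dimension $N$. Let
$E\subset\La^2V^*$ have the basis $\om^1,\dots,\om^r$, and let $\rho$ be
the smallest rank of a non--zero element of $E$.

(1) Suppose that $\rho>2r$ or that $\rho=N>8$. If $\theta_a\in V^*$ and
$\sum_a\theta_a\wedge\om^a=0$, then all $\theta_a$ vanish.

(2) Suppose that $\rho\geq 3r+3$, or that $\rho=N\notin\{2,4,8,16\}$, or
that $\rho=N=16$ and $r\leq 5$. If $\be_a\in\La^2V^*$ and
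$\sum_a\be_a\wedge\om^a=0$, then $\be_a=\sum_bc_{ba}\om^b$ for a skew
symmetric matrix $(c_{ba})$.
\end{thm*}
\begin{proof}
If $\rho=N$, then the covectors $i_X\om^a$ are independent for $X\neq 0$
and annihilate $X$. They define $r$ independent vector fields on
$S^{N-1}$, so $r+1\leq\nu(N)$. We claim that $3\nu(N)\leq N$ for even
$N\notin\{2,4,8,16\}$. For $m\geq 3$ this follows from
$\nu(N)\leq 2^{4a+b}$. For $N=2^k$ it follows from $\nu(32)=10$ and,
when $k\geq 6$, from $\nu(2^k)\leq 2k+2$. Note also that
$\nu(16)=9$. Apart from the cases $\rho>2r$ in (1) and $\rho\geq 3r+3$
in (2), we therefore only have to treat $\rho=N=16$, with $r=8$ in (1)
and $r=5$ in (2).

(1) Inserting $X\in V$ into the relation gives
\begin{equation}\label{lin}
\textstyle\sum_a\theta_a(X)\om^a=\sum_a\theta_a\wedge i_X\om^a.
\end{equation}
If the $\theta_a$ span a space of dimension $k>0$, then $E$ thus has a
non--zero element of rank at most $2k\leq 2r$. This settles the case
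$\rho>2r$. For $\rho=N=16$ and $r=8$, it forces the $\theta_a$ to be
independent, so their common kernel has dimension $8$. For $X$ in this
kernel, \eqref{lin} and Cartan's lemma give
$i_X\om^a=\sum_bs^{ab}(X)\theta_b$ with a symmetric matrix $s(X)$. This
matrix is linear in $X$ and invertible for $X\neq0$, which contradicts
\cite{ALP}.

(2) Give $W:=\R^r\oplus\R^r$ the non--degenerate symmetric form
$$
\langle(v,w),(v',w')\rangle:=v\cdot w'+v'\cdot w,
$$
and put $W_0:=0\oplus\R^r$. Consider $\ga:=(\om,\be):\La^2V\to W$ and
write $\ga_X:=\ga(X,\cdot)$. For $0\neq t\in W_0$, the form
$\langle t,\ga\rangle$ is a non--zero element of $E$. The given relation
says that for all $X,Y,Z,Z'\in V$
\begin{equation}\label{quad}
\langle\ga(X,Y),\ga(Z,Z')\rangle=
\langle\ga_XZ,\ga_YZ'\rangle-\langle\ga_XZ',\ga_YZ\rangle.
\end{equation}
Fix $X$ such that $\ga_X$ has maximal rank, and put $L:=\ker(\ga_X)$ and
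$P:=\im(\ga_X)$. The first three steps show that $P\cap W_0=0$.

\smallskip
\textit{Step 1: A family of self--adjoint maps.}
Put $P_0:=P\cap P^\perp$. Then $\bar P:=P/P_0$ inherits a
non--degenerate form. For $Z\in V$, let $\hat Z\in\bar P$ be the class
of $\ga_XZ$. The lemma, applied to $f=\ga_X$ and $g=\ga_Z$, shows that
$\ga(L,V)\subset P$. For $Y\in L$, equation \eqref{quad} reads
$$
\langle\ga_XZ,\ga_YZ'\rangle=\langle\ga_XZ',\ga_YZ\rangle.
$$
If $\hat Z'=0$, the right hand side vanishes for all $Z$, so
$\ga_YZ'\in P_0$. Hence
$$
A_Y\hat Z:=\ga_YZ+P_0
$$
is a well defined endomorphism of $\bar P$. It is self--adjoint and
depends linearly on $Y\in L$. Taking $Z'\in L$, we also see that
$\ga(L,L)\subset P_0$.

\smallskip
\textit{Step 2: The maps $A_Y$ generate a nilpotent Lie algebra.}
For $Y_1,Y_2\in L$, put $u:=\ga(Y_1,Y_2)\in P_0$ and
$K:=[A_{Y_2},A_{Y_1}]$. Then $K$ is skew--adjoint, and \eqref{quad}
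gives
\begin{equation}\label{comm}
\langle u,\ga(Z,Z')\rangle=\langle K\hat Z,\hat Z'\rangle.
\end{equation}
Given $Y\in L$ and $Z\in V$, choose $Z'$ with $\ga_XZ'=\ga_ZY$, so that
$\hat Z'=-A_Y\hat Z$. The second part of the lemma shows that
$\ga(Z,Z')\in P$. Since $u\in P^\perp$, equation \eqref{comm} yields
$\langle A_YK\hat Z,\hat Z\rangle=0$ for all $Z$. Thus $A_YK$ is
skew--adjoint. Its adjoint is $-KA_Y$, so $A_YK=KA_Y$. This shows that
all commutators are central, which proves nilpotency.

The complexification of $\bar P$ is therefore a direct sum of
generalized weight spaces. Collecting the non--real and the real
weights, we get an invariant decomposition
$\bar P=\bar P'\oplus\bar P''$. By Lie's theorem, the composition
factors of $\bar P'$ have dimension two and those of $\bar P''$ have
dimension one. A composition series which passes through $\bar P'$ thus
contains invariant subspaces $I_2\subset I_4\subset\dots$ of all even
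dimensions up to $\dim(\bar P)$.

\smallskip
\textit{Step 3: $P\cap W_0=0$.}
Assume the contrary, and let $l$ be the even one of the numbers $r+1$
and $r+2$. Put $I:=\bar P$ if $\dim(\bar P)\leq l$, and $I:=I_l$
otherwise. There is a non--zero $t\in P\cap W_0$ whose class $\bar t$
lies in $I$. In the first case this is our assumption. In the second
case, the preimage of $I$ in $P$ has dimension greater than $r$, while
$W_0$ has codimension $r$ in $W$.

For $Y\in L$ and $Z\in V$ we have
$$
\langle t,\ga(Y,Z)\rangle=\langle\bar t,A_Y\hat Z\rangle
=\langle A_Y\bar t,\hat Z\rangle.
$$
So the kernel of the form $\langle t,\ga\rangle$ contains each $Y\in L$
with $A_Y\bar t=0$. The subspace $L$ has codimension $\dim(P)$, and
$A_L\bar t:=\{A_Y\bar t:Y\in L\}$ lies in $I$. Therefore
\begin{equation}\label{bound}
\rho\leq\dim(P)+\dim(A_L\bar t)\leq 2r+l\leq 3r+2.
\end{equation}
This is a contradiction if $\rho\geq 3r+3$.

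Now let $\rho=N=16$ and $r=5$, so $l=6$. Then \eqref{bound} forces $P=W$
and $A_Lt=I=I_6$. In particular $P_0=0$, so $\ga_Y=A_Y\ga_X$ for
$Y\in L$, and the $A_Y$ commute by \eqref{comm}. The space $L_2$ of
those $Y\in L$ for which $A_Yt\in I_2$ has dimension at least two. For
$Y\in L_2$ we get $A_YI=A_LA_Yt\subset I_2$, whence
$\rk(A_Y)\leq 2+4=6$. On the other hand, $\rk(A_Y)=\rk(\ga_Y)\geq 5$ for
$Y\neq 0$, since the $i_Y\om^a$ are independent.

If the rank were $5$ on all of the connected set $L_2\setminus\{0\}$,
the signature of $\langle A_Y\cdot,\cdot\rangle$ would be a constant odd
integer there. This is impossible, as it changes sign under
$Y\mapsto-Y$. So some $\ga_Y$ has rank $6$, and its image contains a
non--zero element $t'=\ga(Y,Y')$ of $W_0$. By \eqref{quad}, the form
$\langle t',\ga\rangle$ has rank at most $12$, which contradicts
$\rho=16$.

\smallskip
\textit{Step 4: Each $\be_a$ lies in $E$.}
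This is a standard argument on locally linearly dependent operators,
compare \cite{BS}. Note that $\rho>2r$ in all cases. Fix $a$, and for
$X\in V$ define $f_X:E+\R\be_a\to V^*$ by $f_X(\si):=i_X\si$. Let
$O\subset V$ be the dense open set on which both $\ga_X$ and $f_X$ have
maximal rank. For $X\in O$, Step 3 says that $\om(X,Z)=0$ implies
$\be(X,Z)=0$. So $i_X\be_a$ is a linear combination of the
$i_X\om^b$. Hence $\rk(f_X)\leq r$, and there is $\si_X\in\be_a+E$ with
$i_X\si_X=0$.

By the lemma, $i_Z\si_X=f_Z(\si_X)\in\im(f_X)$ for all $Z$, so $\si_X$
has rank at most $r$. For $X,X'\in O$, the difference $\si_X-\si_{X'}$
lies in $E$ and has rank at most $2r$, so it vanishes. The common value
of the $\si_X$ is annihilated by all of $O$ and thus is zero. Hence
$\be_a\in E$.

\smallskip
\textit{Step 5: Skew symmetry.}
Write $\be_a=\sum_bc_{ba}\om^b$. Inserting $X$ into the relation gives
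$\sum_{a,b}(c_{ba}+c_{ab})\,i_X\om^b\wedge\om^a=0$. By (1),
$\sum_b(c_{ba}+c_{ab})\,i_X\om^b=0$ for all $a$ and $X$, and so
$c_{ba}+c_{ab}=0$.
\end{proof}

\subsection{The intrinsic complex and its cohomology}\label{3.3}
We can now prove the main result.

\begin{thm*}
Let $E\subset\La^2T^*M$ be a system of rank $r$ which satisfies one of
the following conditions.
\begin{itemize}
\item[(a)] $E$ is differentially closed and $\rho(E)\geq 3r+3$.
\item[(b)] $E$ is differentially closed and non--degenerate, and either
  $\dim(M)\notin\{2,4,8,16\}$, or $\dim(M)=16$ and $r\leq 5$.
\item[(c)] $E$ is locally induced by quotients, and either $\rho(E)>2r$,
  or $E$ is non--degenerate and $\dim(M)>8$.
\end{itemize}
Then $E$ has a unique Lie structure. If $\g$ is its structure algebra,
the following holds.

(1) Locally, $E$ is induced by a quotient of a distribution of corank
$r$ by a transversal symmetry algebra. Any two such quotients are
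locally isomorphic, and their symmetry algebras are isomorphic to $\g$.

(2) The invariant forms on these quotients descend to an elliptic
complex $(\cA,\td)$ on $M$ which is canonically associated to $E$. If
$E$ is regular, then their Rumin complexes descend to an elliptic
complex $(\cH^*,D)$ on $M$ with the same cohomology. The bundles $\cH^k$
depend only on $E$, and so does $D$, up to the conjugations in part (2)
of Proposition \ref{2.3}.

(3) The local cohomology of these complexes is $H^*(\g)$. Their global
cohomology is the limit of a spectral sequence with second page
$H^p(M,\mathbf H^j)$, where $\mathbf H^j$ is a flat bundle with fiber
$H^j(\g)$. For $r=1$, and for simple $\g$ of dimension three, it fits
into the long exact sequences of Theorem \ref{2.4}.
\end{thm*}
\begin{proof}
In all cases, the wedge product $T^*M\otimes E\to\La^3T^*M$ is injective
by part (1) of Theorem \ref{3.2}. In a local frame, the equation
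$d^\nabla\bOm=0$ reads
\begin{equation}\label{conn}
\textstyle d\om^a=-\sum_b\Ga^a_b\wedge\om^b.
\end{equation}
So it has at most one solution $\nabla$ over any open set. Since the
values of $\bOm$ span $E^*$, the bracket is then determined by
$R^\nabla=[\bOm,\,\cdot\,]$. This proves uniqueness. In case (c), it
also shows that the local Lie structures from Proposition \ref{2.2}
agree on overlaps, which gives existence.

Assume (a) or (b). Then \eqref{conn} has a solution in each point, which
is smooth by injectivity. By uniqueness, the local solutions define a
connection $\nabla$ on $E^*$ with $d^\nabla\bOm=0$. Applying $d^\nabla$
again, we get $\sum_kR^a_k\wedge\om^k=0$ for each $a$. By part (2) of
Theorem \ref{3.2},
$$
\textstyle R^a_k=\sum_bc^a_{bk}\om^b\qquad\text{with}\quad
c^a_{bk}=-c^a_{kb}.
$$
Hence $R^\nabla=[\bOm,\,\cdot\,]$ for a unique smooth skew symmetric
bracket $c=[\ ,\ ]$ on $E^*$. The Bianchi identity $d^\nabla R^\nabla=0$
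now reads $\sum_b(\nabla c)^a_{bk}\wedge\om^b=0$, so $\nabla c=0$ by
injectivity. Therefore the curvature annihilates $c$. This means that
$[\bOm(X,Y),\,\cdot\,]$ is a derivation of the bracket for all $X$ and
$Y$. Since the values of $\bOm$ span $E^*$, the Jacobi identity
follows, and we have found a Lie structure.

Any quotient which induces $E$ on an open set must induce this Lie
structure. So (1) follows from Propositions \ref{2.2} and
\ref{3.1}. Applying Propositions \ref{2.2} and \ref{2.3} and Theorem
\ref{2.4} to the Lie structure, we obtain (2) and (3).
\end{proof}

A cs--structure in dimension $2n\geq 4$ is regular and satisfies (c). In
this case $\cH^k$ has bidegree $(k,0)$ for $k\leq n$ and $(k-1,1)$ for
$k>n$. So $D$ does not depend on any choice, and we recover Theorems 3.2
and 3.3 of \cite{CS}.

\begin{remark*}
One may also introduce coefficients. In the setting of the theorem, let
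$F$ be a vector bundle with a connection whose curvature is a section of
$E\otimes\operatorname{End}(F)$. Write it as $\Theta(\bOm)$ for a bundle
map $\Theta:E^*\to\operatorname{End}(F)$. As in the proof, the Bianchi
identity shows that $\Theta$ is parallel. It is then annihilated by the
curvature, which says that $\Theta$ is a representation in each fiber.
Couple $\td$ to the connection on $F$ and subtract $\Theta(e)\wedge$. By
\eqref{str}, the square of the resulting operator is
$$
\Theta(\om)-\Theta(\om+\tfrac12[e,e])+\Theta(e)\wedge\Theta(e)=0.
$$
Like $\delta$, the new term is tensorial, parallel and of bidegree
$(0,1)$. So the proofs of Proposition \ref{2.3}, parts (1) and (2), and
of Theorem \ref{2.4}, part (1), apply unchanged. For regular $E$ we get
an elliptic complex on the bundles $\cH^k\otimes F$ with local
cohomology $H^*(\g,F_x)$. For symplectic manifolds, this is the coupled
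complex of \cite{ES}.
\end{remark*}

\subsection{Examples and the range of the hypotheses}\label{3.4}
Every Lie algebra $\g$ occurs in Theorem \ref{3.3}. Indeed, take a
constant $\g$--valued two--form $\om_0$ on $\R^N$ whose components are
independent and span a system with $\rho\geq 3\dim(\g)+3$. Put
$A:=\frac12i_Z\om_0$, where $Z$ is the Euler field. Then
$dA+\frac12[A,A]$ equals $\om_0$ at the origin. Near the origin, its
components span a system which satisfies (a) and has structure algebra
$\g$.

\begin{example*}
On a quaternion--K\"ahler manifold of dimension $4n\geq 12$, the local
K\"ahler forms span a parallel, non--degenerate system of rank three. It
is regular and satisfies (a), and $\nabla$ is induced by the
Levi--Civita connection. The curvature of $\nabla$ is the cross product
with $\bOm$, multiplied by a constant proportional to the scalar
curvature, see Chapter 14 of \cite{Besse}. For non--zero scalar
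curvature we thus get $\g=\mathfrak{so}(3)$, and $\kappa(\bOm,\bOm)$ is
a non--zero multiple of the fundamental four--form. The descended
complex is then locally exact except in degrees $0$ and $3$. On
$\mathbb HP^n$, Theorem \ref{2.4} shows that its cohomology is $\R$ in
degrees $0$ and $4n+3$ and vanishes otherwise.
\end{example*}

We finish by showing that the rank conditions cannot be dropped.

\begin{prop*}
(1) For each $r$, there is a system of rank $r$ with $\rho=2r$ which has
two different Lie structures.

(2) For each $r$, there is a differentially closed system of rank $r$
with $\rho=2r+2$ which is not locally induced by quotients. For even $r$
there is one with $\rho=2r+4$.
\end{prop*}
\begin{proof}
We work near the origin, with indices running from $1$ to $r$. In
coordinates $x_b$ and $y^{bk}=y^{kb}$, put
$\psi^b:=\sum_kdx_k\wedge dy^{bk}$. These forms are closed and satisfy
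$\sum_bdx_b\wedge\psi^b=0$. For $t\neq 0$, the $r$ one--forms
$\sum_bt_bdy^{bk}$ are independent, since a symmetric product of
non--zero vectors is non--zero. So $\sum_bt_b\psi^b$ has rank $2r$.

(1) Replacing $\psi^1$ by $\psi^1+\sum_bx_b\psi^b$ gives a second closed
frame of the system spanned by the $\psi^b$. Each of the two frames is
parallel for a flat connection, which together with the zero bracket is
a Lie structure. The two connections differ, since the change of frame
is not constant.

(2) Add coordinates $x_0$ and $y^a$, and put
$$
\textstyle\om^a:=dx_0\wedge dy^a+\sum_bg^a_b\psi^b,\qquad
g^a_b:=\delta^a_b+\delta^a_1x_0x_b.
$$
These forms span a system $E$ with $\rho(E)=2r+2$. We have
$$
\textstyle d\om^a=\delta^a_1\sum_bx_b\,dx_0\wedge\psi^b
=\delta^a_1\sum_{b,k}x_b(g^{-1})^b_k\,dx_0\wedge\om^k.
$$
So $E$ is differentially closed, and
$\Ga^a_k=-\delta^a_1\sum_bx_b(g^{-1})^b_k\,dx_0$ solves
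\eqref{conn}. This is the only solution, since $\rho(E)>2r$. At the
origin, its curvature has the entry $R^1_1=dx_0\wedge dx_1$, which has
rank two and so does not lie in $E$. Hence there is no Lie structure
near the origin. By Proposition \ref{2.2}, $E$ is not induced by a
quotient there.

Now read all coordinates as complex ones. The real and imaginary parts
of the $\om^a$ span a differentially closed system of rank $r'=2r$ with
$\rho=4r+4=2r'+4$. The unique solution of \eqref{conn} is the real
connection underlying $\Ga$. At the origin its curvature has the entry
$\operatorname{Re}(dx_0\wedge dx_1)$ of rank four, and we conclude as
before.
\end{proof}

The smallest of these examples are non--degenerate and live in
dimensions $2$, $4$ and $8$, so these dimensions have to be excluded in
condition (b). Part (1) shows that the bound $\rho(E)>2r$ in (c) is
optimal for every $r$. Since $\rho(E)$ is even, part (2) shows that the
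bound in (a) is optimal for $r=1$ and $r=2$. We do not know the optimal
bound in (a) for $r\geq 3$, nor whether (b) extends to $r=6,7,8$ in
dimension $16$.

\end{document}
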